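# A short elementary proof of the Bruin–Oprocha theorem on Li–Yorke tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Oprocha determined the parameters for which almost every $d$-tuple is Li–Yorke for the Manneville–Pomeau map. Their proof rests on infinite ergodic theory and on Gouëzel's operator renewal theorem. We give a short self-contained proof in which the renewal theorem is replaced by a double count of binary words. No invariant measure or transfer operator is used. The argument also identifies the limit set of almost every tuple, and hence the optimal separation constant.

## 1. Introduction

Fix $\alpha>0$ and define $T\colon[0,1]\to[0,1]$ by

$$
T(x)=\begin{cases}x\bigl(1+(2x)^\alpha\bigr), & 0\le x<\tfrac12,\\ 2x-1, & \tfrac12\le x\le 1.\end{cases}
$$

We let $T$ act on tuples coordinatewise. Write $\lambda_d$ for $d$-dimensional Lebesgue measure, and $\lambda=\lambda_1$. A tuple $x\in[0,1]^d$ is *proximal* if

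$$\liminf_{n}\ \max_{i,j}|T^nx_i-T^nx_j|=0,$$

and *$\delta$-separated* if

$$\limsup_{n}\ \min_{i\ne j}|T^nx_i-T^nx_j|>\delta .$$

It is *$\delta$-Li–Yorke* if it has both properties, and *Li–Yorke* if this holds for some $\delta>0$. The main theorem of Bruin and Oprocha [1] is the following.

**Theorem B (Bruin–Oprocha).** *Almost every pair is $\frac13$-Li–Yorke. For $d\ge3$:*

1. *if $\alpha\le\frac{d-1}{d-2}$ and $\delta<\frac1{2(d-2)}$, then $\lambda_d$-almost every $d$-tuple is $\delta$-Li–Yorke;*
2. *if $\alpha>\frac{d-1}{d-2}$ and $\varepsilon>0$, then $\lambda_d$-almost every $d$-tuple is not $\varepsilon$-separated. In particular, almost every $d$-tuple is not Li–Yorke.*

### Previous work

The measure of the set of Li–Yorke pairs for smooth interval maps was studied by Bruin and Jiménez López [2]. The only proof of Theorem B that I know of is the original one. Its central input is the estimate

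$$
u_n:=\lambda(Y\cap T^{-n}Y)\asymp n^{1/\alpha-1}\qquad\bigl(Y=[\tfrac12,1],\ \alpha>1\bigr).\tag{1}
$$

This is taken from Gouëzel [5], who extended Doney's strong renewal theorem [4] to operators and obtained exact asymptotics. Melbourne and Terhesiu [8] had treated $\alpha<2$ by operator renewal theory, and Terhesiu [9] later obtained higher-order terms.

The proof in [1] also uses distortion bounds for the induced map, Thaler's estimates of the invariant density, exactness, ergodicity of products, Maharam's recurrence theorem and the ratio ergodic theorem. The case $\alpha<1$ is handled separately, using mixing.

### What is new

The proof below uses none of these results. It needs only calculus, basic properties of Lebesgue measure and the first Borel–Cantelli lemma, and it treats all $\alpha>0$ together. The main simplification is Lemma 3, which proves (1) by a double count. It gives only the order of magnitude of $u_n$, which is all that is needed.

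The argument leads directly to a stronger statement. Call an integer $m\ge0$ *admissible* if

$$m\left(1-\tfrac1\alpha\right)\le1 .$$

Let $\omega(x)$ be the set of limit points of the sequence $(T^nx)_{n\ge 0}$.

**Theorem 1.** *For every $\alpha>0$, every $d\ge1$ and $\lambda_d$-almost every $x\in[0,1]^d$,*

$$\omega(x)=\Omega_d:=\{z\in[0,1]^d:\ \text{the number of nonzero coordinates of } z \text{ is admissible}\}.$$

**Proof of Theorem B from Theorem 1.** Let $d\ge2$ and suppose that $\omega(x)=\Omega_d$. The origin lies in $\Omega_d$, so $x$ is proximal. The integer $d-1$ is admissible exactly when $\alpha(d-2)\le d-1$, which always holds for $d=2$.

If $d-1$ is admissible, then $\bigl(0,\frac1{d-1},\frac2{d-1},\dots,1\bigr)\in\Omega_d$. No $d$ points of $[0,1]$ have a larger minimal distance, so

$$\limsup_n\ \min_{i\neq j}|T^nx_i-T^nx_j|=\frac1{d-1}.$$

This exceeds $\frac13$ for $d=2$, and it is at least $\frac1{2(d-2)}$ for $d\ge3$.

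If $d-1$ is not admissible, then neither is $d$. Every point of $\Omega_d$ then has at least two zero coordinates, so $\min_{i\ne j}|T^nx_i-T^nx_j|\to0$. ∎

Thus the positive assertions of Theorem B hold for every $\delta<\frac1{d-1}$, and this range is optimal.

### Sources of the ideas

The two monotonicity properties in the proof of Lemma 1 come from the invariant cone of Liverani, Saussol and Vaienti [7]. Here they are applied to single inverse branches. The double count in Lemma 3 is a combinatorial form of the identity $U'=UP'U$ for $U=1/(1-P)$. Differentiating a generating function in this way is a classical device in renewal theory; compare [3].

The criterion $\sum u_n^m=\infty$ for recurrence of an $m$-fold product is classical for Markov chains [6] and is also used in [1]. We prove the form we need by the usual last-exit argument. The final covering argument is a version of Knopp's lemma. Everything used is proved below.

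**Notation.** We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\alpha$ and, where it appears, on $m$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

## 2. Cylinders

Discarding a null set, we work on the invariant set $X=[0,1)$. Let $g_0\colon[0,1]\to[0,\frac12]$ and $g_1(x)=\frac{1+x}2$ be the inverse branches of $T$. For a binary word $w=w_1\cdots w_n$ of length $|w|=n\ge 0$, put

$$g_w=g_{w_1}\circ\dots\circ g_{w_n},\qquad I_w=g_w(X),\qquad p(w)=\lambda(I_w).$$

The interval $I_w$ consists of the points whose itinerary begins with $w$, where the $k$-th letter of the itinerary of $x$ is $1$ exactly when $T^{k-1}x\ge\frac12$. The intervals $I_w$ with $|w|=n$ partition $X$, and $I_w\cap T^{-n}E=g_w(E)$ for $E\subset X$.

Call a word *complete* if it is empty or ends in $1$. A complete word splits uniquely into *blocks* $0^j1$ with $j\ge0$.

**Lemma 1.** *Let $K=2^{\alpha+1}$.*

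*(a) For every word $w$ and every $t\in(0,1]$, we have $\lambda\bigl(g_w[0,t)\bigr)\ge t\,p(w)$.*

*(b) If $w$ is complete, then $K^{-1}p(w)\le g_w'\le Kp(w)$ on $[0,1]$. In particular, $p(wv)\asymp p(w)p(v)$ for every word $v$.*

*Proof.* The maps $g_0$ and $g_1$ are increasing and concave, hence so is every $g_w$. This gives (a).

For $x\in(0,1]$ put $H_w(x)=g_w'(x)\,\bigl(x/g_w(x)\bigr)^{\alpha+1}$. Writing $s=(2g_0(x))^\alpha$, we have

$$H_1(x)=\frac12\Bigl(\frac{2x}{1+x}\Bigr)^{\alpha+1},\qquad H_0(x)=\frac{(1+s)^{\alpha+1}}{1+(\alpha+1)s}.$$

Both functions are nondecreasing. For $H_0$ this holds because its logarithmic derivative in $s$ is $\frac{\alpha+1}{1+s}-\frac{\alpha+1}{1+(\alpha+1)s}\ge0$.

The chain rule gives $H_{uv}=(H_u\circ g_v)\,H_v$. Hence every $H_u$ is nondecreasing, and so is $x^{\alpha+1}g_u'(x)=H_u(x)\,g_u(x)^{\alpha+1}$. Together with concavity, this yields

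$$g_u'(1)\le g_u'(x)\le K\,g_u'(1)\qquad\text{for }\tfrac12\le x\le1 .$$

So if $w=u1$, any two values of $g_w'=\frac12\,g_u'\circ g_1$ differ by a factor of at most $K$. Since $\int_0^1g_w'=p(w)$, the bounds in (b) follow. They are trivial for the empty word. Finally, $p(wv)=\int_{I_v}g_w'$. ∎

Let $q_j=p(0^j)$. Thus $I_{0^j}=[0,q_j)$, $q_0=1$ and $q_{j+1}=g_0(q_j)<q_j$.

**Lemma 2.** *For all $j\ge0$ and all words $w$,*

$$q_j\asymp(j+1)^{-1/\alpha},\qquad (j+1)\,p(0^j1)\asymp q_j,\qquad p(w)\le q_{|w|}.$$

*Proof.* We have $q_j=q_{j+1}(1+s)$ with $s=(2q_{j+1})^\alpha\in(0,1]$. By the mean value theorem,

$$q_{j+1}^{-\alpha}-q_j^{-\alpha}=2^\alpha\,\frac{1-(1+s)^{-\alpha}}{s}\asymp1 .$$

Summing gives the first claim. The second follows from it, because $p(0^j1)=q_j-q_{j+1}=2^\alpha q_{j+1}^{\alpha+1}$.

By concavity, $g_0$ maps an interval of length $t$ to one of length at most $g_0(t)$, while $g_1$ maps it to one of length $t/2\le g_0(t)$. The third claim follows by induction on $|w|$. ∎

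## 3. The double count

Let $a_n$ be the sum of $p(w)$ over all complete words of length $n$. Then $a_0=1$, and for $n\ge1$ the number $a_n$ is the measure of the set of points whose $n$-th letter is $1$.

**Lemma 3.** *For $n\ge1$,*

$$\frac1{q_0+\dots+q_{n-1}}\ \lesssim\ a_n\ \lesssim\ n^{1/\alpha-1}.\tag{2}$$

*Consequently, $\sum_n a_n^m=\infty$ if and only if $m$ is admissible.*

*Proof.* Every word of length $n\ge0$ is uniquely of the form $v0^j$ with $v$ complete. By Lemma 1(b),

$$\sum_{k+j=n}a_kq_j\ \asymp\ \sum_{|w|=n}p(w)=1.\tag{3}$$

Now let $n\ge1$ and consider the complete words of length $n$ with one block marked. These correspond bijectively to the factorizations $u\,(0^j1)\,v$ with $u,v$ complete and $|u|+j+|v|=n-1$. The lengths of the blocks of each such word add up to $n$. Weighting each marked block by its length therefore gives

$$na_n=\sum_{u,j,v}(j+1)\,p(u\,0^j1\,v).$$

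By Lemmas 1(b) and 2, each summand is comparable to $p(u)\,q_j\,p(v)$. Grouping the terms by $i=|u|$ and $k=|v|$ and applying (3), we obtain

$$na_n\ \asymp\ \sum_{i=0}^{n-1}a_i\sum_{k+j=n-1-i}a_kq_j\ \asymp\ \sum_{i=0}^{n-1}a_i=:A_n.\tag{4}$$

So $a_n$ is comparable to the average of its predecessors, and it remains to estimate $A_n$.

Since $(q_j)$ decreases, (3) at length $n-1$ gives $A_nq_{n-1}\lesssim1$, that is, $A_n\lesssim n^{1/\alpha}$. Summing (3) over the lengths $0,\dots,n-1$ gives $n\lesssim A_n(q_0+\dots+q_{n-1})$. Substituting these two bounds into (4) proves (2).

If $m$ is not admissible, the upper bound in (2) gives $\sum a_n^m<\infty$. If $m\ge1$ is admissible, then $q_j\lesssim(j+1)^{1/m-1}$, so $q_0+\dots+q_{n-1}\lesssim n^{1/m}$. The lower bound in (2) then gives $a_n^m\gtrsim1/n$, and the series diverges. The case $m=0$ is trivial. ∎

Since the right branch of $T$ is affine with slope $2$, we have $u_n=a_n/2$. Thus (2) and Lemma 2 recover (1).

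## 4. Proof of Theorem 1

**Step 1: $\omega(x)\subset\Omega_d$ for almost every $x$.**

Fix a non-admissible $m\le d$ (if there is one), a set of $m$ coordinates, and an integer $r\ge1$. If $y\in X$ and $T^ny\ge q_r$, then the itinerary of $y$ has a $1$ in one of the positions $n+1,\dots,n+r$. So the set of $x$ for which the $m$ chosen coordinates of $T^nx$ are all at least $q_r$ has measure at most

$$(a_{n+1}+\dots+a_{n+r})^m .$$

By Lemma 3 this is summable in $n$. By the Borel–Cantelli lemma, almost every $x$ lies in only finitely many of these sets.

There are countably many choices of the coordinates and of $r$, and $q_r\to0$. Hence, for almost every $x$, no point of $\omega(x)$ has a non-admissible number of nonzero coordinates.

**Step 2: if $m\ge1$ is admissible, then for almost every $x\in X^m$ there are infinitely many $n$ such that all coordinates of $x$ have $n$-th letter $1$.**

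Let $R_n$ be the union of the boxes $I_{v_1}\times\dots\times I_{v_m}$ over all complete words $v_1,\dots,v_m$ of length $n$. Then $R_0=X^m$ and $\lambda_m(R_n)=a_n^m$. Also $T^{-n}R_k=R_{n+k}$ for $k\ge1$. Put

$$N=X^m\setminus\bigcup_{k\ge1}R_k,\qquad L_n=R_n\cap T^{-n}N\quad(n\ge0).$$

A point $x$ lies in $L_n$ exactly when $n$ is the last index with $x\in R_n$. So the sets $L_n$ are disjoint, and we must show that each is null.

The part of $L_n$ in a box $I_{v_1}\times\dots\times I_{v_m}$ of $R_n$ is $(g_{v_1}\times\dots\times g_{v_m})(N)$. Changing variables and using Lemma 1(b), we get

$$\lambda_m(L_n)\asymp a_n^m\,\lambda_m(N).\tag{5}$$

Now $\sum_n\lambda_m(L_n)\le1$, while $\sum_n a_n^m=\infty$ by Lemma 3. Hence $\lambda_m(N)=0$, and by (5) every $L_n$ is null.

**Step 3: $\Omega_d\subset\omega(x)$ for almost every $x$.**

Fix an admissible $m\le d$ and a target

$$B=J_1\times\dots\times J_m\times[0,t)^{d-m},$$

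where the $J_i\subset X$ are intervals of positive length and $0<t\le1$. Fix $n_0\ge 1$, and let $E$ be the set of $x\in X^d$ such that $T^nx\notin B$ for all $n\ge n_0$. We claim that $\lambda_d(E)=0$.

Call a box $C=I_{v_1}\times\dots\times I_{v_d}$ *good* if the words $v_i$ have a common length $n\ge n_0$ and $v_1,\dots,v_m$ are complete. For a good box, apply Lemma 1(b) in the first $m$ coordinates and Lemma 1(a) in the others. This gives

$$\lambda_d(C\cap T^{-n}B)\ge c\,\lambda_d(C),\qquad c=K^{-m}\lambda_d(B)>0 .$$

Since $E$ is disjoint from $T^{-n}B$,

$$\lambda_d(E\cap C)\le(1-c)\,\lambda_d(C).\tag{6}$$

By Step 2 (which is not needed if $m=0$) and the bound $p(w)\le q_{|w|}$, almost every point of $X^d$ lies in good boxes of arbitrarily small diameter. So if $U\supset E$ is open, the good boxes contained in $U$ cover almost all of $E$.

Any two of these boxes are nested or disjoint, and each lies in only finitely many others. The maximal ones are therefore disjoint and have the same union. Summing (6) over them gives $\lambda_d(E)\le(1-c)\lambda_d(U)$. Taking the infimum over $U$ gives $\lambda_d(E)\le(1-c)\lambda_d(E)$, which proves the claim.

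As $n_0$ was arbitrary, almost every orbit visits $B$ infinitely often. This holds simultaneously for all admissible $m\le d$, all targets with rational endpoints, and all permutations of the coordinates. Every neighbourhood of a point of $\Omega_d$ contains one of these countably many targets. Hence $\Omega_d\subset\omega(x)$ for almost every $x$. Together with Step 1, this proves Theorem 1. ∎
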